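\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\GG}{\mathcal G}
\let\epsilon\varepsilon

\begin{document}

\title{Large cliques in graphs without short holes and edge ideals with linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with $n$ vertices, clique number $\omega$, and no induced cycle of length between $4$ and $g$. A problem going back to Erd\H{o}s asks how large $\omega$ must be when the edge density is given. We prove that, for all sufficiently large $g$, such a graph has at least $\frac12\bigl(1-\frac1{(g-1)^2}\bigr)(n-\omega)^2$ non-edges, and that the constant is best possible. For these $g$, this solves the problem at every edge density $\epsilon\ge 2/g$. An earlier bound of Fl{\o}ystad and Holmsen has the constant $1-2/g$ in place of $1-(g-1)^{-2}$ and needs a homological hypothesis. We also obtain the asymptotically sharp lower bound on the number of generators of an edge ideal of given height whose resolution is linear for many steps.
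\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph on $n$ vertices, with clique number $\omega(G)$ and \emph{edge density} $|E(G)|/\binom n2$. A \emph{hole} of $G$ is an induced cycle of length at least $4$, and $G$ is \emph{chordal} if it has no hole. For $g\ge4$, let $\GG_g$ be the class of graphs with no hole of length at most $g$, and set
\[
f_g(\epsilon)=\liminf_{n\to\infty}\ \min\Bigl\{\frac{\omega(G)}n : G\in\GG_g \text{ has $n$ vertices and edge density at least }\epsilon\Bigr\}.
\]

Erd\H{o}s asked whether $f_4(\epsilon)>0$ for all $\epsilon>0$. In 2002, Gy\'arf\'as, Hubenko and Solymosi \cite{GHS} proved that $f_4(\epsilon)\ge\epsilon^2/10$, and Holmsen \cite{H} later showed that $f_4(\epsilon)\ge(1-\sqrt{1-\epsilon})^2$. For chordal graphs the exact answer is $1-\sqrt{1-\epsilon}$ (see \cite{AK,GHS}). Powers of cycles show that $f_4(1/2)\le1/4$, and Gy\'arf\'as and S\'ark\"ozy \cite{GS} proved that they are extremal among $2k$-regular graphs on $4k+1$ vertices. This leaves the question:

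\begin{center}
\emph{How large a clique does a given edge density force when all short holes are excluded?}
\end{center}

The closest earlier result is due to Fl{\o}ystad and Holmsen \cite{FH}. Using Boij--S\"oderberg theory, they showed that a graph in $\GG_g$ of density $\epsilon$ satisfies, asymptotically,
\begin{equation}\label{eq.FH}
\frac{\omega(G)}n\ \ge\ 1-\sqrt{\frac g{g-2}}\,\sqrt{1-\epsilon},
\end{equation}
provided that its clique complex is $2$-Leray. The problem has an algebraic meaning as well. By a theorem of Eisenbud, Green, Hulek and Popescu \cite{EGHP}, $G$ belongs to $\GG_g$ exactly when the edge ideal of its complement has a resolution that is linear for $g-2$ steps. The generators of this ideal are the non-edges of $G$, and its height is $n-\omega(G)$.

In this paper we answer the question for $g\ge10^{15}$ and $\epsilon\ge2/g$, with no homological hypothesis. Our main result (Theorem \ref{t:main} and Corollary \ref{c:density}) gives
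\[
f_g(\epsilon)=1-\frac{g-1}{\sqrt{g(g-2)}}\,\sqrt{1-\epsilon}\qquad\text{for }\ \frac2g\le\epsilon\le1 .
\]
In particular $f_g(2/g)=1/g$. The coefficient $1+\frac1g+O(g^{-2})$ in \eqref{eq.FH} is thus replaced by the optimal one, $1+\frac1{2g^2}+O(g^{-3})$. We do not treat smaller $g$ or smaller densities.

In Section \ref{sec.weights}, we put weights on the vertices and show that the links in an extremal counterexample have little homology (Proposition \ref{p:links}). Section \ref{sec.order} orders the cliques by weight and expresses the desired inequality through the resulting filtration (Proposition \ref{p:euler}). In Section \ref{sec.ears}, we remove ears from the comparability graph of the cliques until a single cycle is left (Proposition \ref{p:cycle}). Section \ref{sec.circle} handles that cycle with an estimate for monotone circle maps. Finally, Section \ref{sec.main} contains the main theorem and its consequence for edge ideals.

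Throughout the paper, $g\ge10^{15}$ is a fixed integer and homology has coefficients in $\mathbb F_2$.

\section{Weighting the vertices and the links of cliques}\label{sec.weights}

Let $G$ be a graph with vertex set $V$. We write $N[v]$ for the closed neighborhood of $v$. Cliques may be empty. The \emph{link} $\lk\sigma$ of a clique $\sigma$ is the subgraph induced on the vertices outside $\sigma$ that are adjacent to every vertex of $\sigma$. The homology of an induced subgraph means the reduced homology of its clique complex.

We first describe the extremal graphs.

\begin{Example}\label{e:powers}
Let $C^k_{gk+1}$ be the graph on $\mathbb Z/(gk+1)$ in which two vertices are adjacent when their cyclic distance is at most $k$. A cycle of length at most $g$ lifts to a closed walk in $\mathbb Z$. The two neighbors of the smallest vertex of the lift are adjacent, so the cycle is not a hole. Triangles lift too, so the clique number is $k+1$. Now add any number of vertices adjacent to all other vertices. The resulting graph lies in $\GG_g$, has $n-\omega=(g-1)k$, and has $\frac12(gk+1)(g-2)k$ non-edges.
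\end{Example}

As in the method of Motzkin and Straus \cite{MS}, it is convenient to allow weights. An integer weight amounts to replacing a vertex by a clique.

\begin{Definition}[{\bf Weights}]
For $\mu\colon V\to\mathbb R_{\ge0}$ and $U\subseteq V$, let $\mu(U)=\sum_{v\in U}\mu(v)$. Set
\[
\tau(\mu)=\mu(V)-\max_{\sigma\text{ a clique}}\mu(\sigma),\qquad Q(\mu)=\sum\mu(u)\mu(v),
\]
where the sum is over ordered pairs of distinct non-adjacent vertices.
\end{Definition}

Our goal is the inequality
\begin{equation}\label{eq.goal}
Q(\mu)\ \ge\ \Bigl(1-\frac1{(g-1)^2}\Bigr)\tau(\mu)^2\qquad\text{for all }G\in\GG_g\text{ and all }\mu .\tag{$\ast$}
\end{equation}

\begin{Lemma}\label{l:critical}
If \eqref{eq.goal} fails, then there are $G\in\GG_g$ and a strictly positive $\mu$ with $\tau(\mu)=1$ and $Q(\mu)=1-\eta$, where $\eta>(g-1)^{-2}$, such that:
\begin{enumerate}
\item $\mu(N[v]\setminus\sigma)\ge g^{-2}$ for every vertex $v$ and every clique $\sigma$;
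\item $\mu(V)\le g^2$;
\item every independent set of $G$ has at most $g^4$ vertices.
\end{enumerate}
\end{Lemma}

\begin{proof}
On a graph for which \eqref{eq.goal} fails, minimize $Q(\nu)$ subject to $\tau(\nu)\ge1$. Lowering every weight that exceeds $1$ to $1$ preserves the constraint, so the minimum is attained at some $\mu$. Write it as $1-\eta$, so that $\eta>(g-1)^{-2}$. The minimum is positive because the support of $\mu$ is not a clique. By homogeneity, $\tau(\mu)=1$ and
\begin{equation}\label{eq.min}
Q(\nu)\ge(1-\eta)\,\tau(\nu)^2\quad\text{for all }\nu .
\end{equation}
Delete the vertices of weight zero, and then those adjacent to all other vertices. This changes neither $Q(\mu)$ nor $\tau(\mu)$, and \eqref{eq.min} remains valid. Let $\omega$ be the largest weight of a clique, and put $d_v=\mu(V\setminus N[v])$.

(1) Lowering $\mu(v)$ by a small $t>0$ in \eqref{eq.min} gives $1-\eta-2td_v\ge(1-\eta)(1-t)^2$. Hence $d_v\le1-\eta$, that is, $\mu(N[v])\ge\omega+\eta$.

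(2) Each $v$ has a non-neighbor $u$. The common neighbors of $u$ and $v$ form a clique, so $d_u+d_v\ge1$ and $d_v\ge\eta$. Thus $1\ge Q(\mu)=\sum_v\mu(v)d_v\ge\eta\,\mu(V)$.

(3) Apply \eqref{eq.min} to the restriction of $\mu$ to $N[v]$. The non-adjacent pairs in $N[v]$ contribute at least $(1-\eta)\eta^2$ to $Q(\mu)$. Non-adjacent vertices $v,v'$ share no such pair, because $G$ has no hole of length $4$. So an independent set has at most $\eta^{-2}$ vertices.
\end{proof}

\begin{Lemma}\label{l:basics}
Let $Y\in\GG_g$.
\begin{enumerate}
\item Every closed walk of length at most $g$ in $Y$ is a sum of triangles.
\item If $H_1(Y)\ne0$, then $Y$ contains an isometric cycle of length greater than $g$.
\item Let $\sigma$ be a clique of $Y$. If two vertices of $\lk\sigma$ are joined in $Y-\sigma$ by a walk of length $l\le g-2$, then their distance in $\lk\sigma$ is at most $l$.
\end{enumerate}
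\end{Lemma}

\begin{proof}
For (1), split the walk at a repeated vertex or along a chord and use induction. For (2), take a shortest cycle that is not a boundary. For (3), take a shortest path in $Y-\sigma$. If some $v\in\sigma$ were not adjacent to one of its vertices, then $v$ and a subpath would form a hole of length at most $l+2$.
\end{proof}

\emph{From now until the end of Section \ref{sec.circle}, we assume that \eqref{eq.goal} fails, and we fix $G$, $\mu$ and $\eta$ as in Lemma \ref{l:critical}.}

\begin{Proposition}\label{p:links}
The following statements hold.
\begin{enumerate}
\item $H_j(Y)=0$ for every induced subgraph $Y$ of $G$ and every $j\ge2$.
\item $\sum_\sigma\dim H_1(\lk\sigma)\le g^{20}$, where the sum is over all cliques of $G$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $Y$ be a minimal counterexample, with $H_j(Y)\neq0$. By the Mayer--Vietoris sequence, the link in $Y$ of every vertex $v$ has nonzero $H_{j-1}$. Minimality forces $j=2$, so this link contains an isometric cycle of length greater than $g$. A given neighbor $u$ of $v$ in $Y$ is equal or adjacent to at most three vertices of that cycle. Hence $v$ has two more neighbors which, together with $u$, form an independent set of size three.

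We can therefore map the binary tree of height $h=\lfloor(g-1)/2\rfloor$ to $Y$ so that edges go to edges, and vertices at distance $2$ go to distinct non-adjacent vertices. Then vertices at any distance from $2$ to $g-1$ also go to distinct non-adjacent vertices, since a closest pair for which this fails would produce a hole of length at most $g$. The leaves give an independent set of size $2^h>g^4$, contradicting Lemma \ref{l:critical}(3).

(2) Fix $\sigma$, and choose a maximal set $Z$ of vertices of $\lk\sigma$ at pairwise distance at least $3$ in $\lk\sigma$. By Lemma \ref{l:basics}(3), the sets $N[z]\setminus\sigma$ with $z\in Z$ are disjoint. So $|Z|\le g^4$ by Lemma \ref{l:critical}. Join each vertex of $\lk\sigma$ to $Z$ by a path of length at most $2$ in $\lk\sigma$. Also fix a shortest path in $\lk\sigma$ between any two elements of $Z$ at distance at most $5$. By Lemma \ref{l:basics}(1), applied to closed walks of length at most $10$, every cycle of $\lk\sigma$ is homologous to a sum of the latter paths. Thus $\dim H_1(\lk\sigma)\le g^8$.

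It remains to show that at most $g^{12}$ cliques $\sigma$ have $H_1(\lk\sigma)\neq0$. For each of them, use Lemma \ref{l:basics}(2) to choose $x_1,x_2,x_3$ at pairwise distance at least $7$ in $\lk\sigma$. The set $\prod_i(N[x_i]\setminus\sigma)\subseteq V^3$ has product weight at least $g^{-6}$, and $V^3$ has product weight at most $g^6$. So it suffices to show that these sets are disjoint.

Suppose that $(z_1,z_2,z_3)$ lies in the sets of $\sigma$ and of $\sigma'$, where $\sigma'$ has chosen vertices $x_i'$ and contains a vertex $v\notin\sigma$. The $x_i'$ are independent, so we may assume that $x_1',x_2'\notin\sigma$. Then $x_1,z_1,x_1',v,x_2',z_2,x_2$ gives a walk of length at most $6$ in $G-\sigma$. This contradicts Lemma \ref{l:basics}(3).
\end{proof}

\section{Ordering of cliques by weight}\label{sec.order}

We now filter the cliques by weight and record when cycles become boundaries, as in persistent homology \cite{ELZ}. Let $\omega$ be the largest weight of a clique.

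\begin{Definition}[{\bf Depth}]
The \emph{depth} of a clique $\sigma$ is $x(\sigma)=\omega-\mu(\sigma)$. For $r>0$, let $\Delta_r$ be the order complex of the cliques of depth less than $r$. For $r>\omega$ it contains the empty clique and is a cone.

Let $\Gamma$ be the comparability graph of all cliques. For a nonzero element $z$ of the cycle space $Z_1(\Gamma)$, let $d(z)$ be the number such that $z$ is a boundary in $\Delta_r$ exactly when $r>d(z)$. Note that $d(z)$ is at least the depth of every vertex of $z$.
\end{Definition}

\begin{Definition}
Let $H$ be a connected subgraph of $\Gamma$, and let $H_{<r}$ be its part of depth less than $r$. Let $a_H(r)$ be the number of components of $H_{<r}$ minus one, with $a_H(r)=0$ if $H_{<r}$ is empty. Let $b_H(r)$ be the rank of the map $Z_1(H_{<r})\to H_1(\Delta_r)$. Both functions vanish for $r>\omega$. Set
\[
A(H)=\int_0^\infty a_H\,dr,\qquad B(H)=\int_0^\infty b_H\,dr,
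\]
\[
\tau(H)=A(H)-B(H),\qquad X(H)=\int_0^\infty 2r\,(b_H-a_H)\,dr .
\]
\end{Definition}

\begin{Proposition}\label{p:euler}
We have $\tau(\Gamma)\le1$ and $X(\Gamma)\ge\eta$. Moreover, if $\Delta_{r+}$ denotes $\Delta_{r'}$ for $r'$ slightly larger than $r$, then
\begin{equation}\label{eq.kernels}
\sum_r\dim\ker\bigl(H_1(\Delta_r)\to H_1(\Delta_{r+})\bigr)\le g^{20}.
\end{equation}
\end{Proposition}

\begin{proof}
Add the cliques one at a time in order of increasing depth. Adding $\sigma$ attaches a cone over the barycentric subdivision of the clique complex of $\lk\sigma$. Proposition \ref{p:links} then gives \eqref{eq.kernels}, and it shows that $H_j(\Delta_r)=0$ for $j\ge3$. Hence
\begin{equation}\label{eq.chi}
\chi(\Delta_r)-1\ \ge\ a_\Gamma(r)-b_\Gamma(r).
\end{equation}

Let $\gamma_\sigma$ be the sum of $(-1)^{\dim c}$ over the chains $c$ of cliques with least element $\sigma$. The cliques containing a given clique $\pi$ form a cone, so $\sum_{\sigma\supseteq\pi}\gamma_\sigma=1$. Taking $|\pi|\le2$, we get
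\[
\sum\gamma_\sigma=1,\qquad\sum\gamma_\sigma\mu(\sigma)=\mu(V),\qquad\sum\gamma_\sigma\mu(\sigma)^2=\mu(V)^2-Q(\mu).
\]
Since $\chi(\Delta_r)-1=-\sum_{x(\sigma)\ge r}\gamma_\sigma$, it follows that
\begin{align*}
\int_0^\infty(\chi(\Delta_r)-1)\,dr&=-\sum\gamma_\sigma x(\sigma)=\tau(\mu)=1,\\
\int_0^\infty2r\,(1-\chi(\Delta_r))\,dr&=\sum\gamma_\sigma x(\sigma)^2=\tau(\mu)^2-Q(\mu)=\eta .
\end{align*}
Now apply \eqref{eq.chi}.
\end{proof}

We next translate the absence of short holes into a property of $\Gamma$.

\begin{Definition}[{\bf Short walks}]
The \emph{rise} of a walk $\sigma_0,\dots,\sigma_k$ in $\Gamma$ is the sum of the positive differences $x(\sigma_{i+1})-x(\sigma_i)$. The walk is \emph{$s$-short} if $x(\sigma_0)$ plus its rise is less than $s$. This property is preserved by reversing the walk and by passing to an initial part.
\end{Definition}

\begin{Lemma}\label{l:short}
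A closed walk in $\Gamma$ that is a concatenation of at most $g$ walks, each of them $s$-short, is a boundary in $\Delta_s$.
\end{Lemma}

\begin{proof}
We may assume that $s\le\omega$. Call two cliques \emph{joined} if their union is a clique, and let $G^*$ be the resulting graph on the nonempty cliques. Then $G^*\in\GG_g$. This observation is due to Haglund (see the appendix of \cite{JS}), and we recall the argument. Among the holes $\pi_1,\dots,\pi_k$ of $G^*$ with $k\le g$, choose one with $\sum|\pi_i|$ minimal. Some $v\in\pi_1$ is not joined to $\pi_3$. Let $j\ge4$ be the least index such that $\{v\}$ is joined to $\pi_j$. Then $\{v\},\pi_2,\dots,\pi_j$ is a hole, so $\pi_1=\{v\}$ by minimality. By symmetry all $\pi_i$ are single vertices, contradicting $G\in\GG_g$.

Now let $\pi_i$ be the intersection of the cliques on the $i$th short walk. Its depth is at most the initial depth plus the rise, and so is less than $s$. Consecutive $\pi_i$ lie in a common clique of the walk. By coning, the given closed walk is homologous in $\Delta_s$ to
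\[
\pi_1,\ \pi_1\cup\pi_2,\ \pi_2,\ \pi_2\cup\pi_3,\ \dots,\ \pi_1 .
\]
By Lemma \ref{l:basics}(1), the closed walk $\pi_1,\pi_2,\dots$ is a sum of triangles of $G^*$ whose vertices are among the $\pi_i$. The cycle of $\Delta_s$ corresponding to each triangle is coned off by the union of its three vertices.
\end{proof}

\section{Removing an ear}\label{sec.ears}

In this section we set $\delta=10^{-4}$ and $C=4\delta^{-2}+6$.

Let $H$ be a $2$-connected subgraph of $\Gamma$. If $H$ is not a cycle, its \emph{ears} are the paths whose two ends have degree at least $3$ and whose interior vertices have degree $2$. If $H$ is a cycle, it has one ear, which is the closed path based at a chosen vertex of least depth. Deleting the edges and interior vertices of an ear $P$ leaves a connected graph $H-P$.

\begin{Definition}\label{d:ear}
For an ear $P$, let $t$ be the largest depth on $P$, and set
\[
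s=\min\{d(z):z\in Z_1(H)\text{ contains }P\},\qquad \ell=s-t\ge0 .
\]
Cut $P$ at a vertex of least depth into two \emph{halves}, one of them possibly trivial, and orient both away from that vertex.

An edge $\sigma\sigma'$ of a half with $x(\sigma)<r\le x(\sigma')$ is a \emph{crossing} of level $r$. It is \emph{repeated} if it is not the first crossing of level $r$ on that half. Let $c(r)$ be the number of repeated crossings of level $r$, and set $T=\int_0^\infty c(r)\,dr$.

Suppose that $\ell>0$. On each half, mark the initial vertex $w_0$. Then, for as long as possible, mark the first vertex $w_{i+1}$ such that the walk from $w_i$ to $w_{i+1}$ is not $s$-short. We call this walk a \emph{step}, and we let $k$ be the number of steps on the two halves together.

We add the subscript $P$ to these symbols when several ears are involved.
\end{Definition}

\begin{Lemma}\label{l:remove}
For an ear $P$ and $H'=H-P$, we have
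\begin{align}
\tau(H)-\tau(H')&\ge T-\ell,\label{eq.r1}\\
X(H)-X(H')&\le s^2-t^2-\int_0^\infty2r\,c(r)\,dr,\label{eq.r2}\\
\bigl(\delta A(H)-B(H)\bigr)-\bigl(\delta A(H')-B(H')\bigr)&\ge\delta T-\ell .\label{eq.r3}
\end{align}
Moreover, $\sum_PT_P\le A(H)$.
\end{Lemma}

\begin{proof}
Each repeated crossing of level $r$ ends a run of vertices of depth less than $r$ which is bounded on both sides, within its half, by vertices of depth at least $r$. This run is a component of $H_{<r}$ that lies in the interior of $P$. If there is such a run, then the vertex at which $P$ was cut lies in a further component of $H_{<r}$, which is not a run of this kind for any ear. Hence $a_H\ge\sum_Pc_P$, and the last assertion follows.

For $r\le t$, the ear is not contained in $H_{<r}$. So $a_H\ge a_{H'}+c(r)$ and $b_H=b_{H'}$. For $r>t$, adding $P$ either lowers $a$ by one and preserves $b$, or preserves $a$ and raises $b$ by at most one. For $r>s$, the ear lies on an element of $Z_1(H_{<r})$ that is a boundary in $\Delta_r$, so neither $a$ nor $b$ changes. Integrating gives the three inequalities.
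\end{proof}

\begin{Lemma}\label{l:steps}
Let $P$ be an ear with $\ell>0$.
\begin{enumerate}
\item $P$ is a concatenation of at most $k+2$ walks that are $s$-short.
\item $T\ge k\ell$.
\item If $\int_0^\infty2r\,c(r)\,dr\le2s\ell$, then $T-\ell\ge(1-\delta)(k-C)s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The depth increases along the last edge of every step. So cutting a half at the vertices just before $w_1,w_2,\dots$ produces $s$-short walks.

(2) The step starting at $w_i$ has rise at least $s-x(w_i)$. A half starts at its least depth, so the crossings in this step that are not repeated occur at distinct levels in $(x(w_i),t]$. Hence the step contributes at least $\ell$ to $T$.

(3) Call a marked vertex \emph{deep} if its depth exceeds $\delta s$. Consider a step that ends at a deep marked vertex other than the first one on its half. If the step stays at depth at least $\delta s/2$, then by the proof of (2) it contributes at least $\delta s\ell$ to $\int2r\,c(r)\,dr$. Otherwise it contains a repeated crossing of every level in $(\delta s/2,\delta s]$, and it contributes at least $\frac34\delta^2s^2$. In both cases the contribution is at least $\frac12\delta^2s\ell$.

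There are therefore at most $4\delta^{-2}+2$ deep marked vertices. Every step starting at a vertex that is not deep has rise at least $(1-\delta)s$. The crossings that are not repeated account for a total rise of at most $2s$. Thus
\[
T-\ell\ge(1-\delta)(k-4\delta^{-2}-2)s-3s\ge(1-\delta)(k-C)s .\qedhere
\]
\end{proof}

The next lemma is a Moore bound. Its proof adapts the non-backtracking walk argument of Alon, Hoory and Linial \cite{AHL}.

\begin{Lemma}\label{l:moore}
Suppose that $\ell_P>0$ for every ear $P$ of $H$. If $H$ is a cycle, then $k\ge g-1$. Otherwise, let $m\ge3$ be the number of ears, and let $1/u$ be the average of the numbers $(k_P+2)/g$. Then
\[
u\le\sqrt{2m-2}\qquad\text{and}\qquad u\le2\log_2m\le41\log_2g .
\]
\end{Lemma}

\begin{proof}
Let $0\ne z\in Z_1(H)$. For every ear $P$ of $z$ we have $d(z)\ge s_P>t_P$. This has two consequences.

First, let $z$ be a cycle. It is not a boundary in $\Delta_{d(z)}$, so Lemmas \ref{l:short} and \ref{l:steps}(1) give $\sum_{P\subseteq z}(k_P+2)>g$. This proves the first assertion.

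Second, every nonzero $z$ lies in $\Delta_{d(z)}$. Filter $Z_1(H)$ by the subspaces $\{d\le r\}$. The successive quotients embed in the kernels in \eqref{eq.kernels}, so $\dim Z_1(H)\le g^{20}$. The ends of the ears have degree at least $3$, and hence $m\le3g^{20}$.

Give each ear $P$ the length $(k_P+2)/g$. We obtain a metric graph of total length $m/u$ in which every cycle is longer than $1$. Start at a uniformly random point, in a random direction, and move at unit speed. At each end of an ear, continue along a uniformly chosen other ear. This process is stationary, so the number $K_y$ of such choices made by time $y$ has mean $uy$.

Each choice has at least two options. So the expected number of non-backtracking paths of length $y$ from the starting point is at least $2\,\mathbb E\,2^{K_y}$. Distinct paths of length less than $1/2$ from one point have distinct ends. Therefore
\[
\frac mu\ge2\int_0^{1/2}\mathbb E\,2^{K_y}\,dy .
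\]
We have $2^K\ge1+K$ and $2^K\ge2K$ for all integers $K\ge0$. Together with Jensen's inequality, this gives
\[
m\ge2\int_0^{u/2}\max\{1+y,\,2y,\,2^y\}\,dy .
\]
Hence $m\ge2(2^{u/2}-1)$, and $m\ge u^2/2+1$ when $u\ge2$. Since $m\ge3$, the bounds follow.
\end{proof}

We shall also use the following observation. If $H$ is the union of two connected subgraphs $H'$ and $H''$ that share exactly one vertex, then
\begin{equation}\label{eq.cut}
a_H\ge a_{H'}+a_{H''}\qquad\text{and}\qquad b_H\le b_{H'}+b_{H''}.
\end{equation}

\begin{Proposition}\label{p:positive}
Every connected subgraph $H$ of $\Gamma$ satisfies $B(H)\le\delta A(H)$. In particular, $\tau(H)\ge(1-\delta)A(H)\ge0$.
\end{Proposition}

\begin{proof}
Take a counterexample with the fewest edges. It is not a tree, and by \eqref{eq.cut} it is $2$-connected. By \eqref{eq.r3}, every ear has $\delta T<\ell$. So $\ell>0$, and $k<1/\delta$ by Lemma \ref{l:steps}(2). If $H$ is a cycle, this contradicts $k\ge g-1$. Otherwise $u\ge g/(\delta^{-1}+2)>41\log_2g$, which contradicts Lemma \ref{l:moore}.
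\end{proof}

We are now ready for the main step of the reduction.

\begin{Proposition}\label{p:cycle}
Let $H$ have the fewest edges among the connected subgraphs of $\Gamma$ with $X(H)>\tau(H)^2/(g-1)^2$. Then $H$ is a cycle, $d(H)$ exceeds every depth on $H$, and $\tau(H)\ge\frac34(g-1)\,d(H)$.
\end{Proposition}

\begin{proof}
Write $\tau=\tau(H)$. Trees have $X\le0$. By \eqref{eq.cut} and Proposition \ref{p:positive}, $H$ has no cut vertex. So $H$ is $2$-connected.

Let $P$ be an ear and $H'=H-P$. If $\ell=0$, then $0\le\tau(H')\le\tau$ and $X(H')\ge X(H)$, contrary to minimality. Thus $\ell>0$ for every ear.

Suppose that $k\ge1$, and put $y=T-\ell\ge0$. By \eqref{eq.r1}, we have $0\le\tau(H')\le\tau-y$. Minimality and \eqref{eq.r2} give
\begin{equation}\label{eq.gain}
s^2-t^2-\int_0^\infty2r\,c(r)\,dr\ \ge\ X(H)-X(H')\ >\ \frac{y(2\tau-y)}{(g-1)^2}\ \ge\ 0 .
\end{equation}
Since $s^2-t^2\le2s\ell$, Lemma \ref{l:steps}(3) applies, and
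\begin{equation}\label{eq.y}
\tau\ge y\ge(1-\delta)(k-C)s .
\end{equation}

\medskip
\noindent\textbf{CASE 1:} $H$ is a cycle. Then $s=d(H)$ and $k\ge g-1$, so \eqref{eq.y} gives the assertion.

\medskip
\noindent\textbf{CASE 2:} $H$ is not a cycle. We derive a contradiction. Set
\[
\kappa_P=\frac{(1-\delta)\max\{k_P-C,\,0\}}{g-1},\qquad h(\kappa)=\frac{2\kappa^2}{1+\kappa^2}.
\]
If $\kappa_P>0$, then \eqref{eq.y} and \eqref{eq.gain} give
\[
y^2\ge(g-1)^2\kappa_P^2s^2>\kappa_P^2\,y(2\tau-y),
\]
that is, $y/\tau>h(\kappa_P)$. In particular $\kappa_P<1$. Since $y\le T$, Lemma \ref{l:remove} and Proposition \ref{p:positive} yield
\[
\sum_Ph(\kappa_P)\le\frac1{1-\delta}.
\]

The function $h$ is convex on $[0,1/\sqrt3]$ and concave on $[1/\sqrt3,1]$. Its tangent at $0.4$ has a value less than $h(1)$ at $1$. Replacing $h$ on $[0.4,1]$ by this tangent therefore gives an increasing convex minorant of $h$ on $[0,1]$. We have $h(0.4)>0.275$ and $h'(0.4)>1.18$. By Jensen's inequality, the average $\bar\kappa$ of the $\kappa_P$ satisfies
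\[
\bar\kappa\le0.45\quad\text{if }m=3,\qquad\bar\kappa\le\bigl(2m(1-\delta)-1\bigr)^{-1/2}\quad\text{if }m\ge4 .
\]
We combine this with Lemma \ref{l:moore}.
\begin{itemize}
\item If $m=3$, then $u\bar\kappa\le0.9$.
\item If $4\le m\le128$, then $u\bar\kappa\le\sqrt{(2m-2)/(2m-1.03)}\le0.9982$.
\item If $m>128$, then $u\bar\kappa\le2\log_2m/\sqrt{1.9m}\le0.9$.
\end{itemize}
On the other hand, $(k_P+2)/g\le\kappa_P/(1-\delta)+(C+2)/g$. Averaging and multiplying by $u$, we obtain
\[
1\le\frac{0.9982}{1-\delta}+\frac{41(C+2)\log_2g}{g}<0.9984+0.001,
\]
because $g\ge10^{15}$. This is a contradiction.
\end{proof}

\section{Monotone maps of a circle}\label{sec.circle}

It remains to consider a single cycle. We need an estimate for monotone maps whose orbits all lag behind a rotation.

\begin{Lemma}\label{l:circle}
Let $w,L>0$, and let $\xi\colon\mathbb R\to[0,\infty)$ be $L$-periodic with $\xi(u)\to0$ as $u\to0^+$. Suppose that $f(u)=u+w-\xi(u)$ is nondecreasing, and that its $g$th iterate satisfies $f^g(u)\le u+L$ for all $u$. If $D=gw-L$ satisfies $0<D\le(g-1)w/4$, then
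\[
2\int_0^L\xi(u)\,du\ \ge\ \frac{2wD}{g-1}.
\]
\end{Lemma}

\begin{proof}
Since $f$ is nondecreasing, $\xi(u-\theta)\ge\xi(u)-\theta$ for $\theta\ge0$. Hence
\begin{equation}\label{eq.triangle}
2\int_{u-\theta}^u\xi\ \ge\ 2\theta\,\xi(u)-\theta^2 .
\end{equation}
If $\xi(u)>0.9w$ for some $u$, then $\theta=0.9w<L$ gives $2\int_0^L\xi\ge0.81w^2$, which suffices. So assume that $\xi\le0.9w$.

Put $N=\lceil4w/D\rceil$, $a=w/N$ and $\lambda=a/10$. Then $a\le D/4$. Define $u_m=ma$ for $0\le m\le N$, and $u_{m+N}=f(u_m)$ for $m\ge1$. The limit of $f$ at $0^+$ is $w=u_N$. It follows that the sequence $(u_m)$ is nondecreasing, and that $u_{m+gN}\le u_m+L$ for all $m\ge0$. Also $u_m\le ma$ for all $m$. Therefore
\begin{equation}\label{eq.lag}
u_{gN}\le L,\qquad\text{and}\qquad u_m\le ma-D\quad\text{for }m\ge gN .
\end{equation}

Call $m\ge1$ a \emph{leader} if $u_m-u_{m-1}\ge\lambda$. The indices $1,\dots,N$ are leaders. The intervals $(u_m-\lambda,u_m]$, for leaders $m<gN$, are disjoint subsets of $(0,L]$. For a leader $m$, let $\psi(m)$ be the largest leader not exceeding $m+N$. Since $u_{m+N}-u_m\ge w/10=N\lambda$, we have $\psi(m)>m$. Moreover,
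\[
u_{m+N}-u_{\psi(m)}\le\lambda\,(m+N-\psi(m)).
\]

For $1\le j\le N$, follow $m_0=j$, $m_{i+1}=\psi(m_i)$ until the first index $m_p\ge gN$. Call $m_0,\dots,m_{p-1}$ the \emph{track} of $j$, and call $e=j+pN-m_p\ge0$ its \emph{drop}. Since $m_{p-1}<gN$, we have $p\le g+1+e$. By \eqref{eq.lag},
\[
\sum_{i<p}\xi(u_{m_i})=\sum_{i<p}(u_{m_i}+w-u_{m_i+N})\ \ge\ u_j+pw-u_{m_p}-\lambda e\ \ge\ D+0.9\,ea .
\]
Let $0\le\theta\le\lambda$, so that $e\theta^2\le0.1\,ea\theta$. By \eqref{eq.triangle}, the intervals of this track contribute to $2\int_0^L\xi$ at least
\begin{equation}\label{eq.track}
2\theta\,(D+0.85\,ea)-(g+1)\theta^2 .
\end{equation}

Partition $\{1,\dots,N\}$ according to the last element of the track. Tracks from different classes are disjoint. The members of one class have the same $m_p$, so their drops are distinct modulo $N$. Hence a class of size $q$ has a member with $e\ge q-1$. Set $\Lambda=D+0.85(q-1)a$ and $\theta=\min\{\lambda,\Lambda/(g+1)\}$. By \eqref{eq.track}, the track of this member contributes at least $\theta\Lambda$. We claim that
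\[
\theta\Lambda\ge\frac{2qaD}{g-1}.
\]
Indeed, $\Lambda\ge0.78D+0.85qa$, so $\Lambda^2\ge2.6\,qaD$. This proves the claim if $\theta=\Lambda/(g+1)$. Suppose that $\theta=\lambda$. If $N=1$, then $q=1$ and $\theta\Lambda=aD/10$. If $N\ge2$, then $a\ge D/8$ and $\theta\Lambda\ge qaD/100$. So the claim holds in all cases. Summing over the classes completes the proof, since $Na=w$.
\end{proof}

\begin{Proposition}\label{p:onecycle}
Let $H$ be a cycle of $\Gamma$ such that $s=d(H)$ exceeds every depth on $H$ and $\tau(H)\ge\frac34(g-1)s$. Then $X(H)\le\tau(H)^2/(g-1)^2$.
\end{Proposition}

\begin{proof}
Traverse $H$ from a vertex of least depth $x_0$. Let $L$ be the rise of one full turn, and put $w=s-x_0$. Let $J(r)$ be the number of edges $\sigma\sigma'$ of the turn with $x(\sigma)<r\le x(\sigma')$. Then $a_H-b_H=J-1$ on $(x_0,s]$, and $a_H-b_H=0$ elsewhere. Hence $\tau(H)=L-w$, and
\begin{equation}\label{eq.XH}
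X(H)=w^2-\int_{x_0}^s2(r-x_0)J(r)\,dr-2x_0\tau(H).
\end{equation}

Continue the traversal periodically in both directions, and use the accumulated rise as time. An edge $\sigma\sigma'$ along which the depth increases then occupies an interval $(v,v']$ of length $x(\sigma')-x(\sigma)$. On this interval define $\xi(u)=x(\sigma)-x_0+u-v$. The function $\xi$ is $L$-periodic, takes values in $[0,w)$, and tends to $0$ as $u\to0^+$. The map $f(u)=u+w-\xi(u)$ is nondecreasing. The integral in \eqref{eq.XH} equals $2\int_0^L\xi$.

We claim that $f^g(u)<u+L$ for all $u$. Let $u_i=f^i(u)$. Let $\sigma_i$ be the initial vertex of the edge whose interval contains $u_i$, and let $v_i<u_i$ be the time of $\sigma_i$. Then
\[
x(\sigma_i)+(v_{i+1}-v_i)=x_0+\xi(u_i)+v_{i+1}-u_i<x_0+w=s .
\]
So the walk from $\sigma_i$ to $\sigma_{i+1}$ is $s$-short. If $u_g\ge u+L$, then $H$ is a concatenation of at most $g$ such walks, the last one possibly shortened. By Lemma \ref{l:short}, $H$ is then a boundary in $\Delta_s$. This contradicts $s=d(H)$ and proves the claim.

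Let $D=gw-L=(g-1)w-\tau(H)$. Since $s\ge w$, we have $D\le(g-1)w/4$. If $D\le0$, then $X(H)\le w^2\le\tau(H)^2/(g-1)^2$. If $D>0$, then \eqref{eq.XH} and Lemma \ref{l:circle} give
\[
X(H)\le w^2-\frac{2wD}{g-1}\le\Bigl(w-\frac D{g-1}\Bigr)^2=\frac{\tau(H)^2}{(g-1)^2}.\qedhere
\]
\end{proof}

\section{The sharp bound for cliques and edge ideals}\label{sec.main}

We now come to the main theorem.

\begin{Theorem}\label{t:main}
Let $g\ge10^{15}$, and let $G$ be a graph on $n$ vertices with no hole of length at most $g$. Then $G$ has at least
\[
\frac12\Bigl(1-\frac1{(g-1)^2}\Bigr)\bigl(n-\omega(G)\bigr)^2
\]
non-edges. The constant cannot be increased.
\end{Theorem}

\begin{proof}
The bound is \eqref{eq.goal} with all weights equal to $1$. Suppose that \eqref{eq.goal} fails, and form $\Gamma$ from the weighted graph of Lemma \ref{l:critical}. By Propositions \ref{p:euler} and \ref{p:positive}, we have $0\le\tau(\Gamma)\le1$ and
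\[
X(\Gamma)\ge\eta>\frac{\tau(\Gamma)^2}{(g-1)^2}.
\]
Choose a connected subgraph $H$ of $\Gamma$ with the fewest edges such that $X(H)>\tau(H)^2/(g-1)^2$. By Proposition \ref{p:cycle}, it satisfies the hypotheses of Proposition \ref{p:onecycle}. This is a contradiction.

For the graphs of Example \ref{e:powers}, twice the number of non-edges divided by $(n-\omega)^2$ tends to $g(g-2)/(g-1)^2=1-(g-1)^{-2}$ as $k\to\infty$. So the constant is best possible.
\end{proof}

\begin{Corollary}\label{c:density}
Let $g\ge10^{15}$ and $2/g\le\epsilon\le1$. Then
\[
f_g(\epsilon)=1-\frac{g-1}{\sqrt{g(g-2)}}\,\sqrt{1-\epsilon}.
\]
\end{Corollary}

\begin{proof}
A graph of density at least $\epsilon$ has at most $(1-\epsilon)n^2/2$ non-edges, so Theorem \ref{t:main} gives the lower bound. For the upper bound, we may assume that $\epsilon<1$. Let $k$ be the largest integer with $(gk+1)(g-2)k\le(1-\epsilon)n(n-1)$. Since $\epsilon\ge2/g$, we have $gk+1\le n$. Example \ref{e:powers} then provides a graph in $\GG_g$ on $n$ vertices with density at least $\epsilon$ and with
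\[
n-\omega=(g-1)k=\Bigl(\frac{g-1}{\sqrt{g(g-2)}}\sqrt{1-\epsilon}+o(1)\Bigr)n .\qedhere
\]
\end{proof}

Let $S$ be a polynomial ring over a field $K$. An ideal $I\subset S$ generated by quadrics has a resolution that is \emph{linear for $p$ steps} if $\Tor_i^S(I,K)_j=0$ whenever $i<p$ and $j>i+2$.

\begin{Corollary}
Let $p\ge10^{15}$, and let $I$ be an ideal of height $c$ generated by quadratic monomials whose resolution is linear for $p$ steps. Then $I$ has at least
\[
\frac{p(p+2)}{2(p+1)^2}\,c^2
\]
minimal generators. For each such $p$, the constant is best possible.
\end{Corollary}

\begin{proof}
Polarization preserves the height and the graded Betti numbers. So we may assume that $I$ is the edge ideal of the complement of a graph $G$ on $n$ vertices, and then $c=n-\omega(G)$. By \cite[Theorem 2.1]{EGHP}, the resolution of $I$ is linear for $p$ steps if and only if $G$ has no hole of length at most $p+2$. Apply Theorem \ref{t:main} with $g=p+2$.
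\end{proof}

\begin{Remark}
The threshold $10^{15}$ comes from Case 2 of Proposition \ref{p:cycle}, and we have not tried to optimize it. Our proof says nothing about small values of $g$. In particular, it does not determine $f_4$.
\end{Remark}

\begin{Remark}
For $\epsilon<2/g$, the formula of Corollary \ref{c:density} is still a lower bound for $f_g(\epsilon)$, but the graphs of Example \ref{e:powers} do not reach such densities. We leave the exact value in this range open.
\end{Remark}

\end{document}
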